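\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Failure of unconditional uniqueness\\ for the Boussinesq system in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unconditional uniqueness in critical spaces fails for the Boussinesq system in dimensions two, three and four. In $\R^3$, it holds in $\C([0,T],H^{1/2}\times B^{3/p-3}_{p,q})$, $1\le p\le\frac32$, if and only if $q=1$. In $\R^n$, $n\ge4$, it holds in $\C([0,T],L^n\times L^{n/3})$ if and only if $n\ge5$.
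\end{abstract}

\section{Introduction}

The velocity $u$, the pressure $\pi$ and the temperature $\theta$ of a viscous fluid driven by buoyancy in $\R^n$, $n\ge2$, satisfy
\begin{equation}\tag{B}\label{B}
\begin{array}{rcl}
\partial_tu-\Delta u+\dv(u\otimes u)+\nabla\pi&=&\theta e_n,\\
\dv u&=&0,\\
\partial_t\theta-\Delta\theta+\dv(u\theta)&=&0,
\end{array}
\end{equation}
where $e_n$ is the vertical unit vector. Initial velocities are always divergence-free. The system is invariant under
\[
(u,\theta)\mapsto\bigl(\lambda u(\lambda^2t,\lambda x),\ \lambda^3\theta(\lambda^2t,\lambda x)\bigr),
\]
so the critical spaces of data include $L^n\times L^{n/3}$ and $B^{n/p-1}_{p,q}\times B^{n/p-3}_{p,q}$. Uniqueness is called \emph{unconditional} in a space $X$ if it holds in all of $\C([0,T],X)$, without the auxiliary norms used to construct solutions.

For the Navier--Stokes equations ($\theta\equiv0$), unconditional uniqueness in $L^n$, $n\ge3$, is a theorem of Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}; see also \cite{LM,Mon}. Fujii \cite{Fuj} showed that it fails in the critical Besov spaces that are not contained in $L^n$; see also \cite{CH}. The extension of \cite{FLT} to \eqref{B} was studied by Brandolese and He \cite{BH}, and then by Brandolese and Monniaux \cite{BM}. The latter solve \eqref{B} in $\R^3$ for data in $L^3\times B^{-1}_{3/2,2}$, and prove uniqueness in
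\begin{equation}\label{BMclass}
\C([0,T],L^3)\times L^2(0,T;L^{3/2}).
\end{equation}
Rough bounded domains are treated in \cite{Gau}. These results keep an auxiliary condition on the temperature, and one would like to know whether it can be removed. The convex integration solutions of \cite{LTZ,CY} belong to supercritical classes and do not decide this question.

We show that the condition cannot be removed. Every datum in $L^3\times B^{-1}_{3/2,2}$ has uncountably many solutions that are continuous in this space. The zero datum has a nonzero solution whose velocity is continuous in $H^{1/2}$ and satisfies the energy equality. In dimension four, where the natural class $\C([0,T],L^4\times L^{4/3})$ makes all the products integrable, the exact analogue of \cite{FLT} is false for every datum. In dimension two, the fluid can leave the state of rest with a velocity that is smooth for $t>0$ and belongs to $L^2(0,T;L^\infty)$. Two uniqueness theorems show that the range of Besov indices in $\R^3$ and the threshold in the dimension are sharp.

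The mechanism is specific to buoyancy, and can be described informally as follows. The first moment of the temperature obeys
\[
\frac{\rm d}{{\rm d}t}\int x_n\theta=\int u_n\theta=\frac12\frac{\rm d}{{\rm d}t}\|u\|_2^2+\|\nabla u\|_2^2 ,
\]
so a vertical temperature dipole is reinforced by the flow it creates. Place dipoles on a set of parabolic dimension $n-2$, and let $m_k$ be their scale-invariant amplitude at scale $2^{-k}$. Then $m_k-m_{k+1}\approx m_k^2$. This relation has the solution $m_k\approx1/k$, which vanishes at infinitely small scales and therefore needs no source. A set of parabolic dimension $n-2$ fits in the time axis exactly when $n\le4$: it is a point for $n=2$, a Cantor set for $n=3$, and the whole axis for $n=4$.

A similar logarithmic balance is known for the doubly critical semilinear heat equation. It appears in the singular steady states of Ni and Sacks \cite{NS} and Terraneo \cite{Ter}, and in Torebek's solution with zero initial trace \cite{Tor}, whose fixed point is also set up for an inverse power of the amplitude. Logarithmically corrected singularities occur in linear elliptic equations too \cite{JMV}. Here the sign of the nonlinear effect comes from the coupling, and the three-dimensional case requires a branching set of singular times.

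Our solutions lie outside \eqref{BMclass}. We do not address the class $\C([0,T],L^3\times L^1)$, nor the question raised in \cite{BM} of replacing $\C([0,T],L^3)$ by $L^\infty(0,T;L^3)$ in \eqref{BMclass}.

\section{Statement of the main results}

Let $\P$ be the Leray projector. For a vector field $F$, a matrix field $H$ and a scalar $\theta$, set
\begin{gather*}
\mathcal CF(t)=-\int_0^te^{(t-s)\Delta}\dv F(s)\dd s,\qquad
\mathcal BH(t)=-\int_0^te^{(t-s)\Delta}\P\dv H(s)\dd s,\\
\mathcal L\theta(t)=\int_0^te^{(t-s)\Delta}\P(\theta(s)e_n)\dd s,\qquad
\D(F,H)=(\mathcal BH+\mathcal L\mathcal CF,\ \mathcal CF).
\end{gather*}
Note that $\mathcal L\mathcal CF(t)=-\int_0^t(t-s)e^{(t-s)\Delta}\P(e_n\dv F(s))\dd s$. For $w_0=(u_0,\theta_0)$, put
\[
S(t)w_0=\bigl(e^{t\Delta}u_0+te^{t\Delta}\P(\theta_0e_n),\ e^{t\Delta}\theta_0\bigr).
\]
A \emph{mild solution} with datum $w_0$ is a pair $w=(u,\theta)$ of locally integrable functions on $(0,T)\times\R^n$ such that $u\in\C([0,T],L^n)$, the pointwise product $u\theta$ belongs to $L^1(0,T;L^{\max(1,n/4)})$, and
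\begin{equation}\label{mild}
w=S(\cdot)w_0+\D(u\theta,u\otimes u).
\end{equation}
This is the integral equation of \cite{BH,BM}. The condition on $u\theta$ is automatic in \eqref{BMclass}, and in $\C([0,T],L^n\times L^{n/3})$ for $n\ge4$. Besov spaces are inhomogeneous; we refer to \cite{BCD} for their properties.

\begin{theorem}\label{th:rest}
Let $n\in\{2,3\}$. There is a nonzero mild solution on $[0,1]$ with zero datum and the following properties.
\begin{itemize}
\item[i)] For all $q>1$, $(u,\theta)\in\C([0,1],B^{n/2-1}_{2,q}\times B^{n-3}_{1,q})$. For a given $q$, the norm can be made arbitrarily small.
\item[ii)] $\nabla u\in L^2((0,1)\times\R^n)$ and, for all $t\in[0,1]$,
\[
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2=\int_0^t\!\!\int u_n\theta .
\]
\item[iii)] Let $K=\{0\}$ if $n=2$, and $K=\{\sum_{i\ge1}\omega_i4^{-i}:\omega_i\in\{0,1\}\}$ if $n=3$. The solution is smooth for $t\in(0,1)\setminus K$, and $u$ is unbounded near each point of $K\times\{0\}$. For $|x|\le\frac12$ and a.e.\ $t$,
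\[
|x|\,|u(t,x)|+|x|^3|\theta(t,x)|\le\frac{C}{\log(1/|x|)}.
\]
\item[iv)] If $n=2$, then $(u,\theta)\in L^2(0,1;L^\infty\times L^1)$.
\end{itemize}
\end{theorem}

By embedding, this solution is continuous in the critical Sobolev space $H^{n/2-1}\times H^{n/2-3}$. Item iv) shows that the planar analogue of \eqref{BMclass} is not a uniqueness class. For $n=3$, the singular set has positive one-dimensional parabolic Hausdorff measure, although the velocity is continuous in $L^3$ and has finite energy. Thus the conclusions of \cite{CKN} and \cite{ESS} do not carry over to \eqref{B} without an assumption on the temperature.

\begin{theorem}\label{th:3d}
Let $n=3$.
\begin{itemize}
\item[i)] Let $1<q\le2$. For every datum in $L^3\times B^{-1}_{3/2,q}$, there is $T>0$ such that uncountably many mild solutions with this datum belong to $\C([0,T],L^3\times B^{-1}_{3/2,q})$.
\item[ii)] Let $1\le p\le\frac32$ and $1\le q\le\infty$. Mild solutions in $\C([0,T],H^{1/2}\times B^{3/p-3}_{p,q})$ are determined by their data if and only if $q=1$.
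\end{itemize}
\end{theorem}

\begin{theorem}\label{th:high}
Let $n\ge4$ and $w_0\in L^n\times L^{n/3}$.
\begin{itemize}
\item[i)] If $n=4$, there is $T>0$ such that uncountably many mild solutions with datum $w_0$ belong to $\C([0,T],L^4\times L^{4/3})$.
\item[ii)] If $n\ge5$, at most one mild solution with datum $w_0$ belongs to $\C([0,T],L^n\times L^{n/3})$.
\end{itemize}
\end{theorem}

The last assertion is a direct application of the method of \cite{Mon,BM}, included to identify the threshold.

\section{Estimates near the singular set}

Let $M\ge30$ be a large parameter. The constants $C,c$ never depend on $M$. Set
\[
\eps(\lambda)=\frac1{M+\log_2^+(1/\lambda)},\qquad \eps_k=\eps(2^{-k})=\frac1{M+k}.
\]
This weight varies slowly:
\begin{equation}\label{slow}
\eps(\lambda)\le\eps(\mu)\le(\mu/\lambda)^{1/20}\eps(\lambda)\qquad(0<\lambda\le\mu).
\end{equation}
In particular, $\eps(\lambda)^l\lambda^{-d}$ is nonincreasing when $d\ge l/20\ge0$.

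In this section and the next, $n\in\{2,3\}$ and $N=2^{n-2}$. The only \emph{node} of generation $0$ is $[0,1)$. A node $I$ of generation $k$ is a half-open interval of length $4^{-k}$. Its first $N$ quarters are its \emph{children}, which are nodes of generation $k+1$. The rest of $I$ is its \emph{gap} $\Gamma_I$. The gaps form a partition of $[0,1)\setminus K$. For $t$ in a gap of generation $k$, put
\[
r(t)=2^{-k},\qquad \rho(t,x)=|x|+r(t).
\]
By \eqref{slow},
\begin{equation}\label{Lp}
\|\eps(\rho)^l\rho^{-d}\|_{L^p_x}\le C\eps(r)^lr^{n/p-d}\qquad\text{if }\ d-\tfrac np>\tfrac l{20}.
\end{equation}

\begin{lemma}\label{lem:geo}
For every interval $J\subset[0,1)$ of length at most $\lambda^2$, and $0\le a<4-n$,
\begin{equation}\label{morrey}
\int_Jr^{-a}\le C_a\lambda^{2-a},\qquad \int_J\eps(r)^2r^{n-4}\le C\eps(\lambda)\lambda^{n-2}.
\end{equation}
Moreover, for $s<t$ in $[0,1)\setminus K$,
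\begin{equation}\label{past}
r(t)\le3\bigl(r(s)+\sqrt{t-s}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{morrey} for a $4$-adic interval $J$ and $\lambda=2^{-j}=|J|^{1/2}$. If $J$ lies in a gap of an earlier generation, then $r\ge\lambda$ on $J$, and both bounds follow by monotonicity. Otherwise $J$ is a node. Then $r\le\lambda$ on $J$, and for $k\ge j$ the subset of $J$ where $r=2^{-k}$ has measure at most $N^{k-j}4^{-k}=\lambda^{n-2}2^{-k(4-n)}$. Sum over $k$, using $\sum_{k\ge j}\eps_k^2\le2\eps_j$.

For \eqref{past}, let $r(t)=2^{-k}$ and assume $r(s)<2^{-k-1}$. Then $s$ lies in the first half of a node of generation $k+1$. This node does not contain $t$, so $t-s\ge4^{-k}/8$.
\end{proof}

Given $(t,x)$ with $t\notin K$, and $s<t$, we write
\[
\sigma=\sqrt{t-s},\qquad X=|x|+r(s)+\sigma,\qquad\rho=\rho(t,x).
\]
By \eqref{past},
\begin{equation}\label{X}
X\ge(\rho+\sigma)/4 .
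\end{equation}
The kernels $k_\tau$ of $e^{\tau\Delta}\dv$, $e^{\tau\Delta}\P\dv$ and $e^{\tau\Delta}\P(e_n\dv\,\cdot\,)$ satisfy the classical Oseen bounds
\begin{equation}\label{oseen}
|\nabla^lk_\tau(x)|\le C(|x|+\sqrt\tau)^{-n-1-l},\qquad l=0,1.
\end{equation}
The next estimate says that a heat flux with zero mean produces only a quadratic correction.

\begin{proposition}\label{prop:rem}
Assume that $|F|\le\eps(\rho)^2\rho^{-4}$, $|H|\le\eps(\rho)^2\rho^{-2}$, and $\int F(t,x)\dd x=0$ for a.e.\ $t$. Then, for $t\notin K$, $(u,\theta)=\D(F,H)$ satisfies
\[
|u|\le C_1\eps(\rho)^2\rho^{-1},\qquad|\theta|\le C_1\eps(\rho)^2\rho^{-3}.
\]
\end{proposition}

\begin{proof}
Fix $s$, and write $r=r(s)$, $k=k_{t-s}$ and $a_0=\frac72-n$. We claim that
\begin{align}
|k*F(s)|(x)&\le C\eps(X)^2\bigl(\sigma^{-1}X^{-4}+r^{-a_0}X^{a_0-5}\bigr),\label{convF}\\
|k*H(s)|(x)&\le C\eps(X)^2\bigl(\sigma^{-1}X^{-2}+r^{-1/2}X^{-5/2}\bigr).\label{convH}
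\end{align}
If $r\ge X/8$, both follow from $\|k\|_1\le C/\sigma$ and the sup norms of $F(s)$ and $H(s)$.

Let $r<X/8$, so that $|x|+\sigma\ge7X/8$, and write
\[
k*F(x)=\int\bigl(k(x-y)-k(x)\bigr)F(y)\dd y .
\]
The region $|y|>X/8$ contributes at most $C\eps(X)^2(\sigma^{-1}X^{-4}+X^{-n-1}X^{n-4})$, and $\sigma\le X$. For $|y|\le X/8$ we have $|k(x-y)-k(x)|\le C|y|X^{-n-2}$ and $|y||F(y)|\le\eps(X)^2r^{-a_0}|y|^{a_0-3}$. Integrating gives the second term of \eqref{convF}. For \eqref{convH} no subtraction is needed. The region $|y|>X/8$ gives the first term. For $|y|\le X/8$ we use $|k(x-y)|\le CX^{-n-1}$ and $|H(y)|\le\eps(X)^2r^{-1/2}|y|^{-3/2}$.

We now integrate in time. If $0\le a<4-n$ and $0<2-a-b<d-\frac1{10}$, then
\begin{equation}\label{time}
\int_0^t\sigma^{-b}r(s)^{-a}\eps(X)^2X^{-d}\dd s\le C\eps(\rho)^2\rho^{2-a-b-d}.
\end{equation}
Indeed, by \eqref{morrey} and \eqref{X}, the region $\lambda/2<\sigma\le\lambda$ contributes at most $C\lambda^{2-a-b}\eps(\rho+\lambda)^2(\rho+\lambda)^{-d}$, and we sum over $\lambda\in2^{\mathbb Z}$ using \eqref{slow}.

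For $\mathcal CF$, apply \eqref{time} with $(a,b,d)=(0,1,4)$ and $(a_0,0,5-a_0)$. For $\mathcal L\mathcal CF$, which has the extra factor $\sigma^2$, decrease $b$ by $2$. For $\mathcal BH$, take $(0,1,2)$ and $(\frac12,0,\frac52)$.
\end{proof}

\section{The proof of the non-uniqueness from rest}

The main part of the heat flux will be parametrized by a measurable function $\kappa\colon[0,1)\to[\kappa_-,\kappa_+]$, where $0<\kappa_-\le1\le\kappa_+\le M/100$. Define amplitudes on the nodes by $m_{[0,1)}=1/M$ and, for each child $J$ of a node $I$ of generation $k$,
\[
m_J=m_I-\kappa_Im_I^2,\qquad \kappa_I=4^k\int_{\Gamma_I}\kappa\ \in[\kappa_-/2,\kappa_+].
\]
By induction,
\begin{equation}\label{m}
0.99\,m_I\le m_J\le m_I,\qquad \frac{\eps_k}{2\kappa_+}\le m_I\le\frac{2\eps_k}{\kappa_-},
\end{equation}
the second assertion following from $1/m_J-1/m_I=\kappa_Im_I/m_J\in[\kappa_-/2,2\kappa_+]$.

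Let $G_t$ be the heat kernel, and write $m(t)=m_I$ for $t\in\Gamma_I$. Set
\[
\varphi(t)=\kappa(t)m(t)^2r(t)^{n-4},\qquad F^0(t,x)=\varphi(t)G_{r(t)^2}(x)e_n .
\]
We have $\int_{\Gamma_I}\varphi=N^{-k}(m_I-m_J)$. We sum this identity over $I$ and its descendants. Since the amplitudes tend to zero uniformly with the generation, we get
\begin{equation}\label{mass}
\int_I\varphi=N^{-k}m_I .
\end{equation}

\begin{lemma}\label{lem:main}
Let $(u^0,\theta^0)=\D(F^0,0)$ and $P^0(t)=\int u^0_n\theta^0\dd x$. For $t\notin K$,
\[
|u^0|\le C_0\eps(\rho)\rho^{-1},\qquad|\theta^0|\le C_0\eps(\rho)\rho^{-3},\qquad
\alpha\le\frac{P^0(t)}{m(t)^2r(t)^{n-4}}\le\beta .
\]
Here $C_0$ depends only on $n$ and $\kappa_\pm$, while $\alpha,\beta>0$ depend only on $n$.
\end{lemma}

\begin{proof}
With $a(s)=t-s+r(s)^2$,
\[
\theta^0(t)=-\int_0^t\varphi(s)\partial_nG_{a(s)}\dd s,\qquad
u^0(t)=-\int_0^t\varphi(s)(t-s)\P\bigl(e_n\partial_nG_{a(s)}\bigr)\dd s .
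\]
Let $\lambda_i=2^i\rho$ and extend $\varphi$ by zero to $s<0$. By \eqref{oseen}, \eqref{X}, \eqref{m} and \eqref{morrey},
\[
|\theta^0|\le C\sum_{i\ge0}\lambda_i^{-n-1}\int_{t-\lambda_i^2}^t\varphi\le C\sum_{i\ge0}\eps(\lambda_i)\lambda_i^{-3}\le C\eps(\rho)\rho^{-3}.
\]
The estimate of $u^0$ is the same, with an extra factor $\lambda_i^2$.

Plancherel's theorem gives
\begin{equation}\label{positive}
P^0(t)=c_n\int_0^t\!\!\int_0^t\frac{(t-s)\varphi(s)\varphi(s')}{(a(s)+a(s'))^{n/2+1}}\dd s\dd s',
\end{equation}
where $c_n=(2\pi)^{-n}\int(1-\xi_n^2/|\xi|^2)\xi_n^2e^{-|\xi|^2}\dd\xi>0$. In the rest of the proof, the constants depend only on $n$. Let $t\in\Gamma_I$, with $I$ of generation $k$.

For the lower bound, restrict $s$ and $s'$ to the first child $E$ of the first child of $I$. There $t-s\ge\frac3{16}4^{-k}$ and $a(s)\le2\cdot4^{-k}$. Also $\int_E\varphi\ge cN^{-k}m_I$, by \eqref{m} and \eqref{mass}. Hence
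\[
P^0(t)\ge c\,2^{kn}N^{-2k}m_I^2=c\,2^{k(4-n)}m_I^2 .
\]

For the upper bound, \eqref{positive} implies $P^0(t)\le c_n\bigl(\int_0^t\varphi\,a^{-n/4}\bigr)^2$. Let $I=I_k\subset\dots\subset I_0$ be the ancestors of $I$. Then $[0,t]$ is covered by $I$ and by the left siblings $I_i'$ of those $I_i$ that have one. On $I\cap[0,t]$ we have $a\ge4^{-k}/18$, by \eqref{past}. On $I_i'$ we have $a\ge4^{-i}/2$: either $s$ is in the gap of $I_i'$, or it is in its first half. Finally, $m_{I_i'}=m_{I_i}\le0.99^{i-k}m_I$. By \eqref{mass},
\[
\int_0^t\varphi\,a^{-n/4}\le Cm_I\sum_{i\le k}2^{i(2-n/2)}0.99^{i-k}\le C2^{k(2-n/2)}m_I .\qedhere
\]
\end{proof}

From now on we fix $\kappa_-=\min(1,\alpha/2)$ and $\kappa_+=\max(1,2\beta)$.

\begin{proposition}\label{prop:fix}
For all large $M$, there is a pair $(u,\theta)=\D(u\theta,u\otimes u)$ on $[0,1)$ such that, for a.e.\ $t$,
\begin{equation}\label{bounds}
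|u|\le2C_0\frac{\eps(\rho)}\rho,\qquad|\theta|\le2C_0\frac{\eps(\rho)}{\rho^3},\qquad\int u_n\theta\dd x\ge c\,\eps(r)^2r^{n-4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A\ge1$. Let $\mathscr A$ be the set of triples $(\kappa,F^1,H)$ such that
\begin{gather*}
\kappa_-\le\kappa\le\kappa_+,\qquad |F^1|\le A\eps(\rho)^2\rho^{-4},\qquad|H|\le A\eps(\rho)^2\rho^{-2},\\
\int F^1(t,x)\dd x=0\quad\text{for a.e. }t,
\end{gather*}
and such that $F^1$ and $H$ are equivariant under the reflections $x_i\mapsto-x_i$, $i<n$. We use the weak-$*$ topologies of the corresponding weighted $L^\infty$ spaces. By \eqref{Lp} and \eqref{morrey}, $\eps(\rho)^2\rho^{-4}$ is integrable in space-time, so the mean condition is closed. Thus $\mathscr A$ is nonempty, convex, compact and metrizable.

Given a triple, put $(u,\theta)=\D(F^0+F^1,H)$ and $P(t)=\int u_n\theta\dd x$. Define a new triple by
\[
\tilde\kappa=\frac{P}{m^2r^{n-4}},\qquad \tilde F^1=u\theta-P\,G_{r^2}e_n,\qquad\tilde H=u\otimes u .
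\]

\emph{Invariance.} If $M\ge C_1A/C_0$, Proposition~\ref{prop:rem} and Lemma~\ref{lem:main} give the first two bounds in \eqref{bounds}. By \eqref{Lp}, $|P|\le CC_0^2\eps(r)^2r^{n-4}$. Since $\eps(r)^2r^{n-4}G_{r^2}\le C\eps(\rho)^2\rho^{-4}$, the required bounds on $\tilde F^1$ and $\tilde H$ hold if $A$ is a large multiple of $C_0^2$. We fix such an $A$. The symmetries are preserved, and they imply $\int u_i\theta\dd x=0$ for $i<n$. Hence $\tilde F^1$ has zero mean. Finally,
\[
|P-P^0|\le CA\int\eps(\rho)^3\rho^{-4}\dd x\le CA\,\eps(r)^3r^{n-4}\le\frac{CA}M\,m^2r^{n-4}.
\]
For large $M$, Lemma~\ref{lem:main} gives $\alpha/2\le\tilde\kappa\le2\beta$. So $\mathscr A$ is mapped into itself.

\emph{Continuity.} Consider a convergent sequence in $\mathscr A$. Each $m_I$ converges, being a polynomial in finitely many integrals of $\kappa$. Therefore $\varphi$ converges weak-$*$ on each gap, and it is dominated by $C\eps(r)^2r^{n-4}\in L^1$.

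Fix $(t,x)$ with $t\notin K$. The kernels defining $\D$ at $(t,x)$ are absolutely integrable against the weights. For $H$ this is contained in the proof of Proposition~\ref{prop:rem}. For $F^0+F^1$, the weight is bounded for $s$ close to $t$, where the kernels are integrable; for the other $s$ the weight is integrable and the kernels are bounded. Thus $u$ and $\theta$ converge pointwise. By dominated convergence, so does the new triple, which therefore converges in $\mathscr A$.

The Schauder--Tychonoff theorem provides a fixed point. For it, $P=\varphi$, hence $F^0+F^1=u\theta$ and $H=u\otimes u$. The last bound in \eqref{bounds} follows from $P=\varphi$ and \eqref{m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rest}]
Take the pair of Proposition~\ref{prop:fix}, and let $F=u\theta$, $H=u\otimes u$. By \eqref{Lp},
\begin{equation}\label{norms}
\begin{gathered}
\|u\|_6\le C\eps(r)r^{n/6-1},\qquad\|\theta\|_{6/5}\le C\eps(r)r^{5n/6-3},\\
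\|F\|_1\le C\eps(r)^2r^{n-4},\qquad\|H\|_2\le C\eps(r)^2r^{n/2-2}.
\end{gathered}
\end{equation}
By \eqref{morrey}, $F\in L^1_tL^1_x$, $H\in L^2_tL^2_x$ and $\|u\|_6\|\theta\|_{6/5}\in L^1(0,1)$.

i) Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks. For $j\ge0$, we cut the time integrals into intervals of length $4^{-j}$ and apply \eqref{morrey}. For $H$ we first write $\eps(r)^2\le\eps_j^2(1+(2^jr)^{1/10})$. This gives
\begin{align*}
\|\Delta_j\theta(t)\|_1&\le C2^j\int_0^te^{-c4^j(t-s)}\|F(s)\|_1\dd s\le C\eps_j2^{j(3-n)},\\
\|\Delta_j\mathcal BH(t)\|_2&\le C2^j\int_0^te^{-c4^j(t-s)}\|H(s)\|_2\dd s\le C\eps_j^22^{j(1-n/2)},\\
\|\Delta_j\mathcal L\theta(t)\|_2&\le C4^{-j}2^{jn/2}\sup_s\|\Delta_j\theta(s)\|_1\le C\eps_j2^{j(1-n/2)}.
\end{align*}
The blocks with $j=-1$ are bounded by $C/M$. Each block is continuous on $[0,1]$ and vanishes at $t=0$. For $q>1$, the sequence $(\eps_j)$ is in $\ell^q$, with norm tending to zero as $M\to\infty$. This proves i). Taking $q=2$ gives $u\in\C([0,1],L^n)$, so $(u,\theta)$ is a mild solution with zero datum. It is nonzero by \eqref{bounds}.

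ii) For $\mu>0$, the function $u_\mu=e^{\mu\Delta}u$ satisfies
\[
\frac12\|u_\mu(t)\|_2^2+\int_0^t\|\nabla u_\mu\|_2^2=\int_0^t\!\!\int e^{\mu\Delta}H:\nabla u_\mu+\int_0^t\!\!\int\theta\,e^{2\mu\Delta}u_n .
\]
The integrand of the last time integral is dominated by $\|\theta\|_{6/5}\|u\|_6$. Hence $\nabla u\in L^2_tL^2_x$, and we may let $\mu\to0$. The term $\int(u\otimes u):\nabla u$ vanishes for a.e.\ $t$.

iii) The pointwise estimate follows from \eqref{bounds} and $\rho\ge|x|$. On compact subintervals of $(0,1)\setminus K$, both $u$ and $\theta$ are bounded in $L^2\cap L^\infty$. They are therefore smooth there, by the usual parabolic bootstrap. By \eqref{bounds} and \eqref{norms},
\begin{equation}\label{lower}
\|u(t)\|_6\ge\frac{\int u_n\theta}{\|\theta(t)\|_{6/5}}\ge c\,\eps(r)r^{n/6-1}\quad\text{for a.e. }t,
\end{equation}
whereas $\|u(t)\|_{L^6(|x|>\delta)}$ is bounded in time for each $\delta>0$. Every neighbourhood of a point of $K$ contains gaps of arbitrarily high generation. So $u$ is unbounded near each point of $K\times\{0\}$.

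iv) For $n=2$, \eqref{Lp} gives $\|u\|_\infty+\|\theta\|_1\le C\eps(r)/r$, which is square integrable by \eqref{morrey}.
\end{proof}

\section{Uniqueness and non-uniqueness in dimension three}

We recall the existence result of \cite[Theorem~2.2, Lemma~4.2 and Section~5]{BM}. For $w_0\in L^3\times B^{-1}_{3/2,2}$, there are $T_0\in(0,1]$ and a mild solution $\bar w=(\bar u,\bar\theta)$ on $[0,T_0]$ such that
\begin{gather*}
\bar u\in\C([0,T_0],L^3)\cap L^4(0,T_0;L^6),\qquad\bar\theta\in L^2(0,T_0;L^{3/2}),\\
\sup_{0<t<T_0}\bigl(t^{1/4}\|\bar u(t)\|_6+t^{3/4}\|\bar\theta(t)\|_2\bigr)<\infty .
\end{gather*}
We also use maximal regularity in the form of \cite[Theorem~3.1]{BM}: the map $f\mapsto\Delta\int_0^te^{(t-s)\Delta}f(s)\dd s$ is bounded on $L^a(0,T;L^b)$ for $1<a,b<\infty$, uniformly in $T$.

\begin{lemma}\label{lem:reg}
We have $\bar\theta-e^{t\Delta}\theta_0\in\C([0,T_0],B^{-1}_{3/2,1})$, with value zero at $t=0$, and $\bar\theta$ is bounded in $L^{3/2}$ on $[T_0/2,T_0]$. If $u_0\in H^{1/2}$, then $\nabla\bar u\in L^2(0,T_0;L^3)$.
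\end{lemma}

\begin{proof}
For $\tau\le1$, $e^{\tau\Delta}\dv$ maps $L^{6/5}$ to $B^{-1}_{3/2,1}$ with norm at most $C\tau^{-1/4}$. So, for any scalar $\vartheta$,
\[
\|\mathcal C(\bar u\vartheta)(t)\|_{B^{-1}_{3/2,1}}\le C\int_0^t(t-s)^{-1/4}s^{-1/4}\|\vartheta(s)\|_{3/2}\dd s\le C\|\vartheta\|_{L^2(0,t;L^{3/2})}.
\]
The first assertion follows by approximating $\bar\theta$ by test functions. For the second, split the integral defining $\mathcal C(\bar u\bar\theta)(t)$ at $t/2$. Use $\|\bar u\bar\theta\|_1\le\|\bar u\|_3\|\bar\theta\|_{3/2}$ on the first part and $\|\bar u\bar\theta\|_{3/2}\le\|\bar u\|_6\|\bar\theta\|_2$ on the second.

Finally, $\bar u\otimes\bar u\in L^2_tL^3_x$ and $\bar\theta\in L^2_tL^{3/2}_x$. Maximal regularity and Sobolev's inequality put $\nabla\mathcal B(\bar u\otimes\bar u)$ and $\nabla\mathcal L\bar\theta$ in $L^2_tL^3_x$. The same holds for $\nabla e^{t\Delta}u_0$ if $u_0\in H^{1/2}$.
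\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3d} i)]
By Lemma~\ref{lem:reg}, $\bar w$ is continuous in $L^3\times B^{-1}_{3/2,q}$. We make it branch at time $T_0/2$. Translate this time to $0$ and rescale. For any given $\mu>0$, we may then assume that $\|\bar u\|_6+\|\bar\theta\|_{3/2}\le\mu$ on $[0,1]$.

Let $W=(U,\Theta)$ be the solution of Theorem~\ref{th:rest}, translated in space by $x_0$. For $z=(v,\eta)$, write $|z|_*=\|v\|_6+\|\eta\|_{6/5}$. We know that $|W|_*\le CM^{-1}r^{-1/2}$ and $\|U\|_3\le C$. We look for a solution $\bar w+W+z$, with $z$ in the space $Z$ normed by
\[
\|z\|_Z=\esssup_{0<t<1}\bigl(r^{1/4}|z|_*+\|v\|_3\bigr).
\]
The equation is $z=\D(F',H')$, where
\begin{align*}
F'&=(\bar u+U+v)(\bar\theta+\Theta+\eta)-\bar u\bar\theta-U\Theta,\\
H'&=(\bar u+U+v)\otimes(\bar u+U+v)-\bar u\otimes\bar u-U\otimes U .
\end{align*}
We estimate $U\bar\theta$ and $v\bar\theta$ with the H\"older pair $(3,\frac32)$, and the other products with the norms in $|\cdot|_*$. Since $r\le1$,
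\[
\|F'\|_1+\|H'\|_3\le Cr^{-3/4}\bigl(\mu+(\mu+M^{-1})\|z\|_Z+\|z\|_Z^2\bigr),
\]
and the corresponding estimate holds for differences.

Suppose now that $\|F\|_1+\|H\|_3\le r^{-3/4}$. By \eqref{oseen},
\[
|\D(F,H)(t)|_*\le C\int_0^t\sigma^{-3/2}r(s)^{-3/4}\dd s\le Cr(t)^{-1/4}.
\]
For the last inequality, note that $r(s)\ge r(t)/6$ when $\sigma\le r(t)/6$, by \eqref{past}, and use \eqref{morrey} on dyadic ranges of larger $\sigma$. Next, the integrand defining $\D(F,H)(t)$ has norm at most $C\sigma^{-1}r(s)^{-3/4}$ in $L^3\times B^0_{1,1}$. By \eqref{morrey}, the integral of this bound over $\{\sigma\le\lambda\}$ is at most $C\lambda^{1/4}$, uniformly in $t$. Hence $\D(F,H)$ is bounded in $Z$, is continuous in $L^3\times B^0_{1,1}$, and vanishes at $t=0$.

For large $M$ and small $\mu$, both independent of $x_0$, the contraction principle gives a solution $z$. Then $W+z\in\C([0,1],L^3\times B^0_{1,q})$ vanishes at $t=0$, and $B^0_{1,q}\subset B^{-1}_{3/2,q}$. Undoing the scaling and using $\bar w$ before $T_0/2$, we obtain a mild solution in the required class, on an interval independent of $x_0$.

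By \eqref{lower}, $\|U\|_6\ge c\,\eps(r)r^{-1/2}$, whereas $\|\bar u+v\|_6\le Cr^{-1/4}$. So $r^{1/4}$ times the $L^6$ norm of the velocity is unbounded in time on every ball centred at $x_0$, and bounded on its complement. Different points $x_0$ therefore give different solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3d} ii)]
For $q>1$, the solution of Theorem~\ref{th:rest}, rescaled to $[0,T]$, is a counterexample.

Let $q=1$. By embedding, we may take $p=\frac32$. It suffices to prove that a solution $(u,\theta)$ in this class agrees with $\bar w$ on some interval $[0,\tau]$. Indeed, given two solutions, this argument can be restarted at the last time up to which they agree.

Set $v=u-\bar u$, $\eta=\theta-\bar\theta$ and $F=u\theta-\bar u\bar\theta\in L^1_tL^1_x$. Then $\eta=\mathcal CF\in L^1_tL^{6/5}_x$. Let $\phi=\nabla(1-\Delta)^{-2}\eta$. By Lemma~\ref{lem:reg}, $\phi$ is continuous in time with values in $B^2_{3/2,1}$, and $\phi(0)=0$. Hence
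\begin{equation}\label{delta}
\delta(\tau):=\sup_{t\le\tau}\bigl(\|\phi\|_\infty+\|\nabla\phi\|_3\bigr)\longrightarrow0\qquad(\tau\to0).
\end{equation}
This is the step that requires $q=1$.

The $H^{-2}$ energy identity for $e^{\mu\Delta}\eta$ has right-hand side $\int_0^t\!\int F\cdot e^{2\mu\Delta}\phi$. It converges as $\mu\to0$, because $F$ is integrable and $\phi$ is bounded and continuous. Therefore
\begin{equation}\label{E}
\mathcal E^2:=\sup_{t\le\tau}\|\eta\|_{H^{-2}}^2+\int_0^\tau\|\eta\|_{H^{-1}}^2\le C\int_0^\tau\Bigl|\int F\cdot\phi\dd x\Bigr|\dd t<\infty .
\end{equation}

Next, $v=\mathcal Av+\mathcal L\eta$, where $\mathcal Az=\mathcal B(z\otimes u+\bar u\otimes z)$. As in \cite{Mon,BM}, write each of $u$ and $\bar u$ as a bounded function plus a function of norm at most $\gamma$ in $L^\infty_tL^3_x$. By maximal regularity, $\mathcal A$ has norm at most $C\gamma+C_\gamma\sqrt\tau$ on $L^2(0,\tau;L^3)$. By the energy inequality for the heat equation, the same bound holds on the smaller space $V=L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^1)$, and $\|\mathcal L\eta\|_V\le C\mathcal E$. For small $\gamma$ and $\tau$, the operator $1-\mathcal A$ is invertible on both spaces. Since $v\in L^2(0,\tau;L^3)$, we conclude that $\|v\|_V\le C\mathcal E$.

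Write $F=v\eta+v\bar\theta+\bar u\eta$. For a.e.\ $t$ we have $\eta(t)\in L^{6/5}$, so integrals of $\eta(t)$ against $H^1$ functions agree with the duality pairing. Thus
\begin{align*}
\Bigl|\int F\cdot\phi\Bigr|&\le\|\eta\|_{H^{-1}}\bigl(\|v\cdot\phi\|_{H^1}+\|\bar u\cdot\phi\|_{H^1}\bigr)+\|v\|_6\|\bar\theta\|_{3/2}\|\phi\|_6\\
&\le C\|\eta\|_{H^{-1}}\bigl(\delta(\tau)\|v\|_{H^1}+\|\nabla\bar u\|_3\|\phi\|_6+\|\bar u\|_6\|\phi\|_{W^{1,3}}\bigr)
+C\|v\|_{H^1}\|\bar\theta\|_{3/2}\|\phi\|_6 .
\end{align*}
By Sobolev's inequality and interpolation, $\|\phi\|_{L^\infty_tL^6_x}+\|\phi\|_{L^4_tW^{1,3}_x}\le C\mathcal E$. Then \eqref{E} gives
\[
\mathcal E^2\le C\bigl(\delta(\tau)+\|\nabla\bar u\|_{L^2(0,\tau;L^3)}+\|\bar u\|_{L^4(0,\tau;L^6)}+\|\bar\theta\|_{L^2(0,\tau;L^{3/2})}\bigr)\mathcal E^2 .
\]
The bracket tends to zero with $\tau$, by \eqref{delta} and Lemma~\ref{lem:reg}. Hence $\mathcal E=0$ for small $\tau$, and $\eta=v=0$ on $[0,\tau]$.
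\end{proof}

\section{Higher dimensions}

In dimension four the singular solution can be taken stationary. Let $B$ be the unit ball of $\R^4$. In this section $\eps$ stands for $\eps(|x|)$. For $F$ and $H$ supported in $B$, define $\D_\infty(F,H)=(u,\theta)$ by
\begin{align*}
\theta&=-(-\Delta)^{-1}\dv F=k_1*F,\\
u&=(-\Delta)^{-1}\P(\theta e_4-\dv H)=k_2*F+k_3*H .
\end{align*}
The kernels $k_1,k_2,k_3$ are smooth away from the origin and homogeneous of degrees $-3,-1,-3$.

Put $\Theta_*=k_1e_4$ and $U_*=k_2e_4$. The Newtonian kernel is $(4\pi^2|x|^2)^{-1}$, and we have $\Delta(x_4|x|^{-2})=-4x_4|x|^{-4}$ and $\Delta(x_4\log|x|)=4x_4|x|^{-2}$. It follows that
\[
\Theta_*=\frac{x_4}{2\pi^2|x|^4},\qquad U_{*,4}=\frac{x_4(|x|^2+2x_4^2)}{32\pi^2|x|^4},\qquad c_*:=\int_{S^3}U_{*,4}\Theta_*>0 .
\]

\begin{proposition}\label{prop:steady}
For all large $M$, there is a pair $(U,\Theta)=\D_\infty(\mathbf 1_BU\Theta,\mathbf 1_BU\otimes U)$ such that $|x||U|+|x|^3|\Theta|\le C\eps$ in $B$, and $U$ is not in $L^8$ on any neighbourhood of the origin.
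\end{proposition}

In particular, $(U,\Theta)\in L^4(B)\times L^{4/3}(B)$ is a singular stationary solution of \eqref{B} in $B$.

\begin{proof}
Suppose that $F$ and $H$ are supported in $B$, that $|F|\le A\eps^2|x|^{-4}$ and $|H|\le A\eps^2|x|^{-2}$, and that $\int_{|y|<\lambda}F=m(\lambda)e_4$ for $\lambda\le1$. Then, in $B$, $(u,\theta)=\D_\infty(F,H)$ satisfies
\begin{equation}\label{expansion}
|x|\,|u-m(|x|)U_*|+|x|^3|\theta-m(|x|)\Theta_*|\le CA\eps^2 .
\end{equation}
To see this, let $k$ be $k_1$ or $k_2$, of degree $-d$. On $\{|y|<|x|/2\}$ we use $|k(x-y)-k(x)|\le C|y||x|^{-d-1}$. On $\{|x|/2\le|y|\le2|x|\}$ we use the local integrability of $k$ and $|F|\le CA\eps(|x|)^2|x|^{-4}$; this also bounds the part of $m(|x|)$ coming from that region. On $\{|y|>2|x|\}$ we use $|k(x-y)|\le C|y|^{-d}$ and \eqref{slow}. The same splitting, without subtraction, bounds $k_3*H$.

For a measurable function $\kappa\colon(0,1)\to[c_*/2,2c_*]$, set
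\[
\frac1{m(\lambda)}=M+\int_\lambda^1\kappa(s)\frac{{\rm d}s}s,\qquad F^0=\mathbf 1_B\frac{(\kappa m^2)(|x|)}{2\pi^2|x|^4}e_4 .
\]
Then $m(\lambda)$ is comparable to $\eps(\lambda)$, with constants depending only on $c_*$. Since $\lambda m'=\kappa m^2$, $m(0^+)=0$ and $|S^3|=2\pi^2$, we have $\int_{|y|<\lambda}F^0=m(\lambda)e_4$.

Consider the triples $(\kappa,F^1,H)$ in which $F^1$ and $H$ are supported in $B$, are bounded by $A\eps^2|x|^{-4}$ and $A\eps^2|x|^{-2}$, and are equivariant under the three horizontal reflections, and in which $F^1$ has zero mean on a.e.\ sphere centred at the origin. For such a triple let $(u,\theta)=\D_\infty(F^0+F^1,H)$, and define
\begin{gather*}
P(\lambda)=\lambda^4\int_{S^3}(u_4\theta)(\lambda\omega)\dd\omega,\qquad\tilde\kappa=\frac P{m^2},\\
\tilde F^1=\mathbf 1_B\Bigl(u\theta-\frac{P(|x|)}{2\pi^2|x|^4}e_4\Bigr),\qquad\tilde H=\mathbf 1_Bu\otimes u .
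\end{gather*}
If $M\ge A\ge1$, then \eqref{expansion} gives $|x||u|+|x|^3|\theta|\le C\eps$ with $C$ independent of $A$, and $|\tilde\kappa-c_*|\le CA/M$. The horizontal components of $u\theta$ have zero spherical means by symmetry. Choosing first $A$ and then $M$ large, we see that the set of triples is invariant.

This set is convex, weak-$*$ compact and metrizable. Along a convergent sequence, $m$ converges pointwise, and so do $u$ and $\theta$ away from the origin. The map is therefore continuous, by dominated convergence. A Schauder--Tychonoff fixed point satisfies $F^0+F^1=\mathbf 1_Bu\theta$ and $H=\mathbf 1_Bu\otimes u$. Finally, for large $M$, \eqref{expansion} gives $|u|\ge c\,\eps/|x|$ in a cone around the vertical axis. This function is not in $L^8$ near the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:high} i)]
Write $\mathcal X=L^4\times L^{4/3}$, $F=\mathbf 1_BU\Theta$, $H=\mathbf 1_BU\otimes U$, and $g^\flat=(1-e^\Delta)g$.

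\emph{Step 1: removal of the tails.} We have $\|F\|_1+\|H\|_1\le C/M$. Consequently $|U|+|\Theta|\le C/M$ for $1\le|x|\le2$, and for $|x|\ge2$ and $l=0,1$,
\[
|\nabla^lU|\le CM^{-1}|x|^{-1-l},\qquad|\nabla^l\Theta|\le CM^{-1}|x|^{-3-l}.
\]
It follows that $e^\Delta U$ and $e^\Delta\Theta$ are bounded by $C/M$, and that $|x|^2|U^\flat|+|x|^4|\Theta^\flat|\le C/M$ for $|x|\ge1$. Hence $W=(U^\flat,\Theta^\flat)$ satisfies $\|W\|_{\mathcal X}\le CM^{-1/4}$. Moreover,
\[
f=U^\flat\Theta^\flat-F^\flat\in L^{8/7},\qquad h=U^\flat\otimes U^\flat-H^\flat\in L^{8/3},
\]
because the most singular terms cancel and leave $f=O(|x|^{-3})$, $h=O(|x|^{-1})$ at the origin. The pair $W$ is a stationary solution of the linear system with fluxes $F^\flat,H^\flat$. Therefore
\begin{equation}\label{W}
W=S(\cdot)W+\D(F^\flat,H^\flat).
\end{equation}

\emph{Step 2: linear and bilinear estimates.} For $T\le1$ and a Banach space $E$, let $Y(E)$ be normed by $\bigl(\int_0^Tt\|g(t)\|_E^8\dd t\bigr)^{1/8}$. Put $Y=Y(L^8\times L^{8/5})$ and $Z=Y\cap\C([0,T],\mathcal X)$. We claim that, uniformly in $T$,
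\begin{equation}\label{lin4}
\|\D(F',H')\|_Z\le C\|F'\|_{Y(L^{8/7})}+C\|H'\|_{Y(L^{8/3})}.
\end{equation}
Maximal regularity on $L^8(0,T;L^b)$, $1<b<\infty$, remains valid with the weight $t$, by \cite{PS}. The bound in $Y$ then follows from the Sobolev embeddings
\[
\dot W^{1,8/7}\subset L^{8/5},\qquad\dot W^{1,8/3}\subset L^8,\qquad\dot W^{2,8/5}\subset L^8,
\]
applied to $\mathcal C$, $\mathcal B$ and $\mathcal L$ respectively. The integrands of these three operators map $L^{8/7}\to L^{4/3}$, $L^{8/3}\to L^4$ and $L^{8/5}\to L^4$, with norms at most $C(t-s)^{-3/4}$. By H\"older's inequality,
\[
\int_0^t(t-s)^{-3/4}|g(s)|\dd s\le\Bigl(\int_0^t(t-s)^{-6/7}s^{-1/7}\dd s\Bigr)^{7/8}\|g\|_{Y(\R)}=C\|g\|_{Y(\R)}.
\]
This gives the bound in $L^\infty_t\mathcal X$. Continuity, and vanishing at $t=0$, follow by density.

For $z=(v,\eta)$ and $z'=(v',\eta')$, set $Q(z,z')=\D(v\eta',v\otimes v')$. By \eqref{lin4} and H\"older's inequality,
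\begin{equation}\label{bil4}
\|Q(z,z')\|_Z\le C\min\bigl(\|z\|_{L^\infty_t\mathcal X}\|z'\|_Y,\ \|z\|_Y\|z'\|_{L^\infty_t\mathcal X}\bigr).
\end{equation}
Finally, $S(\cdot)$ maps $\mathcal X$ boundedly into $Z$. For the norm of $Y$, this follows from $L^4\subset\dot B^{-1/2}_{8,8}$, $L^{4/3}\subset\dot B^{-1/2}_{8/5,8}$, the heat characterization of these spaces \cite[Theorem~2.34]{BCD}, and
\[
\|te^{t\Delta}\P(\theta_0e_4)\|_8\le C\|e^{t\Delta/2}\theta_0\|_{8/5}.
\]
For the norm of $\C([0,T],\mathcal X)$, use $\|te^{t\Delta}\P(\theta_0e_4)\|_4\le C\|\theta_0\|_{4/3}$ and density.

\emph{Step 3: the fixed point.} Let $z_1=S(\cdot)(w_0-W)$. By \eqref{W}, the pair $w=W+z_1+z$ solves \eqref{mild} if and only if
\[
z=\D(f,h)+Q(W+z_1+z,W+z_1+z)-Q(W,W).
\]
As $T\to0$, we have $\|z_1\|_Y\to0$. By \eqref{lin4} and \eqref{bil4}, the terms independent of $z$ then tend to zero in $Z$. The part linear in $z$ has norm at most $C(M^{-1/4}+\|z_1\|_Y)$, and the quadratic part is bounded on $Z$. For $M$ large and $T$ small, the contraction principle gives $z\in Z$. We obtain a mild solution $w\in\C([0,T],\mathcal X)$ with datum $w_0$.

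The same $T$ works when $W$ is replaced by $W(\cdot-x_0)$, for any $x_0\in\R^4$. Since $z_1+z\in Y$, for a.e.\ $t$ the resulting velocity fails to be locally in $L^8$ exactly at $x_0$. These solutions are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:high} ii)]
Let $(u_1,\theta_1)$ and $(u_2,\theta_2)$ be two solutions, and let $z=(v,\eta)$ be their difference. Then
\[
z=\D(u_1\eta+v\theta_2,\ u_1\otimes v+v\otimes u_2).
\]
Let $E=L^2(0,\tau;L^n\times L^{n/3})$. Since $n/4>1$, maximal regularity and Sobolev's inequality show that $\D$ maps $L^2(0,\tau;L^{n/4}\times L^{n/2})$ to $E$, uniformly in $\tau$. Also, $\D$ maps $L^2(0,\tau;L^{n/3}\times L^n)$ to $E$ with norm at most $C\sqrt\tau$.

By continuity in time, each $(u_i,\theta_i)$ is the sum of a pair of norm at most $\gamma$ in $L^\infty_t(L^n\times L^{n/3})$ and a pair bounded in $L^\infty\times L^{n/2}$. H\"older's inequality gives
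\[
\|z\|_E\le(C\gamma+C_\gamma\sqrt\tau)\|z\|_E .
\]
Choosing $\gamma$ and then $\tau$ small, we get $z=0$ on $[0,\tau]$. Restarting from the last time up to which the solutions agree, we get $z=0$ on $[0,T]$.
\end{proof}

\end{document}
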